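\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Necessary and sufficient conditions for the equivalence of uniform large deviations principles, and a converse to the variational criterion}
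\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Salins compared several definitions of the uniform large deviations principle under compactness hypotheses and gave a variational criterion that implies the Freidlin--Wentzell definition (FWULDP). This paper replaces those sufficient conditions by necessary and sufficient ones. The FWULDP holds if and only if the level sets have uniformly bounded packing numbers and the uniform Laplace principle holds for each single bounded Lipschitz function. We determine exactly when the FWULDP implies the full uniform Laplace principle, and exactly which rate functions make it equivalent to the Dembo--Zeitouni definition on compact sets. We then prove that a family of laws can be realized by Wiener functionals satisfying the variational criterion if and only if it satisfies the FWULDP and its level sets have an explicit local connectedness property. The criterion also forces the skeleton to be weakly continuous, so one of the two hypotheses of the Matoussi--Sabbagh--Zhang criterion is redundant.
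\end{abstract}

\section{Introduction}
A large deviations principle with a good rate function can be stated in three ways: with open and closed sets, with neighborhoods of points and level sets, or with Laplace integrals \cite{dz,de,fw}. The three statements agree for a single family $\{X^\e\}_{\e>0}$. In applications to exit problems the random variables $X^\e_x$ also depend on an initial condition $x$, and the estimates have to be uniform in $x$. The three statements then become three different notions. They are the Dembo--Zeitouni uniform large deviations principle (DZULDP), the Freidlin--Wentzell uniform large deviations principle (FWULDP), and the uniform Laplace principle (ULP). Lipshutz \cite{lip} introduced a fourth (LULDP).

Salins \cite{sal} showed by examples that these notions differ, and proved four positive results. We use the numbering of the December 2017 preprint.
\begin{enumerate}[(1)]
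\item The FWULDP and the ULP are equivalent if the union over $x$ of the level sets is pre-compact (Theorem 2.5).
\item The FWULDP and the DZULDP are equivalent on compact sets of indices if the level sets are compact and Hausdorff continuous in $x$ (Theorem 2.7).
\item The FWULDP is equivalent to a Laplace principle that is uniform both in $x$ and over equicontinuous families of test functions (Theorem 2.9).
\item A family of Wiener functionals satisfies the FWULDP if its controlled versions converge in probability, uniformly in $x$ and in the control (Theorem 2.12).
\end{enumerate}
We call the hypothesis of (4) the variational criterion. It builds on the method of Budhiraja, Dupuis and Maroulas \cite{bd,bdm}. These results remain in use in their original form, see for example \cite{st,wcw}, and we know of no earlier converse to (1), (2) or (4). This paper gives a sharp form of each of the four.

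Theorem \ref{thm:single} shows that families of test functions are not needed in (3). The FWULDP is equivalent to the ULP for individual bounded Lipschitz functions together with a uniform bound on the packing numbers of the level sets. This bound is much weaker than pre-compactness. For instance, it holds for $x+\sqrt\e W$, with $W$ a Brownian motion, over all $x\in\R$. It follows that the packing bound is the exact condition under which the ULP implies the FWULDP. Theorem \ref{thm:counter} shows that it cannot be omitted in any non-compact space.

Theorem \ref{thm:ulp} gives the exact condition for the opposite implication. When the laws have no atoms, that condition reduces to the pre-compactness hypothesis in (1). Theorem \ref{thm:dz} weakens the hypothesis of (2) to one that is also necessary.

Theorems \ref{thm:skeleton} and \ref{thm:converse} determine the scope of (4). Whether the variational criterion holds depends on how the laws are written as functionals of the noise, while the FWULDP does not. A converse must therefore be a representation theorem, like Skorokhod's theorem for weak convergence. We prove that a suitable representation exists if and only if the FWULDP holds and the level sets satisfy Assumption \ref{as:conn}. We also prove that the criterion implies weak continuity of the skeleton map. In \cite[Theorem 3.2]{msz} this continuity is a separate hypothesis, and verifying it is the hard part of the application given there.

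Several ideas come from earlier work. In weak convergence theory, two non-tight sequences of laws merge against each bounded Lipschitz function if and only if their Prokhorov distance tends to zero \cite{dr}; see also \cite{ddf,pachl}. Theorem \ref{thm:single} is a large deviations counterpart, with the difference that a packing condition appears. Its proof uses Rosenthal's lemma \cite{ros}. The test functions in Section \ref{S:ulp} generalize those in \cite[Theorem 3.6]{sal}. The sequential argument in Section \ref{S:dz} follows \cite[Proposition 1.2.7]{de} and \cite[Corollary 5.6.15]{dz}. Section \ref{S:skeleton} uses an energy increment argument, as in the weak regularity lemma \cite{fk}, and Strassen's coupling theorem. An earlier comparison principle for two sequences of laws at the large deviations scale is in \cite{bj}. Assumption \ref{as:conn} is modeled on Sierpi\'nski's property S, and the paths in Section \ref{S:converse} come from the chain construction behind the Hahn--Mazurkiewicz theorem \cite[Chapter 8]{nad}.

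Section \ref{S:results} contains the definitions and results, and Section \ref{S:counter} contains counterexamples. Sections \ref{S:single}--\ref{S:dz} prove the equivalence theorems. Sections \ref{S:skeleton} and \ref{S:converse} prove the converse to the variational criterion.

\section{Assumptions and main results}\label{S:results}
Let $(\cE,\rho)$ be a complete separable metric space. We write $B(\varphi,\delta)$ for an open ball, and
\[F^\delta=\{\varphi:\dist(\varphi,F)<\delta\},\qquad G_\delta=\{\varphi:\dist(\varphi,\cE\setminus G)>\delta\}.\]
A set is $\delta$-separated if its distinct points are at distance at least $\delta$.

Let $\cE_0$ be a set and let $\sA$ be a collection of nonempty subsets that covers $\cE_0$. Let $X^\e_x$, for $\e>0$ and $x\in\cE_0$, be $\cE$-valued random variables, and let $a(\e)>0$ tend to zero as $\e\to0$. The rate functions $I_x:\cE\to[0,\infty]$ are lower semicontinuous with $\inf I_x=0$, a normalization that each principle below forces. Put $\Phi_x(s)=\{I_x\le s\}$ and $I_x(F)=\inf_FI_x$. A rate function is good if its level sets are compact. For bounded continuous $h$ define
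\[\Lambda^\e_x(h)=-a(\e)\log\E e^{-h(X^\e_x)/a(\e)},\qquad V_x(h)=\inf_{\cE}\,(h+I_x).\]
Whenever sequences $x_n$ and $\e_n\to0$ have been chosen, $\mu_n$ is the law of $X^{\e_n}_{x_n}$, and $a_n$, $I_n$, $\Phi_n$, $\Lambda_n$, $V_n$ are the objects with indices $(\e_n,x_n)$.

\begin{definition}
In each of the following principles the stated condition is required for every $A\in\sA$.
\begin{enumerate}[(a)]
\item \emph{FWULDP.} For all $s_0,\delta>0$,
\begin{align}
&\liminf_{\e\to0}\inf_{x\in A}\inf_{\varphi\in\Phi_x(s_0)}\big(a(\e)\log\Pro(X^\e_x\in B(\varphi,\delta))+I_x(\varphi)\big)\ge0,\label{eq:fwl}\\
&\limsup_{\e\to0}\sup_{x\in A}\sup_{s\in[0,s_0]}\big(a(\e)\log\Pro(X^\e_x\notin\Phi_x(s)^\delta)+s\big)\le0.\label{eq:fwu}
\end{align}
\item \emph{DZULDP.} For all open $G$ and closed $F$,
\begin{align*}
&\liminf_{\e\to0}\inf_{x\in A}a(\e)\log\Pro(X^\e_x\in G)\ge-\sup_{x\in A}I_x(G),\\
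&\limsup_{\e\to0}\sup_{x\in A}a(\e)\log\Pro(X^\e_x\in F)\le-\inf_{x\in A}I_x(F).
\end{align*}
\item \emph{LULDP.} The bounds in (b) hold with the right-hand sides relaxed to $-\lim_{\eta\to0}\sup_{x\in A}I_x(G_\eta)$ and $-\lim_{\eta\to0}\inf_{x\in A}I_x(F^\eta)$.
\item \emph{ULP.} For each bounded continuous $h$, $\lim_{\e\to0}\sup_{x\in A}|\Lambda^\e_x(h)-V_x(h)|=0$.
\item \emph{Lipschitz ULP.} The limit in (d) holds for each bounded Lipschitz $h$.
\end{enumerate}
\end{definition}

By \cite[Theorem 2.9]{sal}, the FWULDP holds if and only if the limit in (d) holds uniformly over every uniformly bounded, uniformly equicontinuous family of functions $h$. In (e) no uniformity in $h$ is required.

\begin{assumption}\label{as:pack}
For all $A\in\sA$ and $s,\delta>0$ there is $K<\infty$ such that, for every $x\in A$, each $\delta$-separated subset of $\Phi_x(s)$ has at most $K$ points.
\end{assumption}
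Under this assumption $\Phi_x(s)$ is covered by at most $K$ balls of radius $\delta$ centered in $\Phi_x(s)$. In particular each $I_x$ is good.

\begin{theorem}\label{thm:single}
The following are equivalent.
\begin{enumerate}[(a)]
\item The FWULDP holds.
\item Assumption \ref{as:pack} and the Lipschitz ULP hold.
\item Assumption \ref{as:pack} holds, and the LULDP holds over all nonempty subsets of members of $\sA$.
\end{enumerate}
In particular, a family that satisfies the ULP satisfies the FWULDP if and only if Assumption \ref{as:pack} holds.
\end{theorem}
The proof is in Section \ref{S:single}. The next theorem treats the opposite implication. It says that wherever the level sets leave all compact sets, the rate function must be realized by atoms.

\begin{theorem}\label{thm:ulp}
Suppose that the FWULDP holds. Then the ULP holds if and only if the following is true. For all $A\in\sA$ and $s\ge0$, all sequences $x_n\in A$, $\e_n\to0$ and $0<r_n\to0$, and every sequence $\varphi_n\in\Phi_n(s)$ with no convergent subsequence,
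\begin{align}
&\liminf_{n\to\infty}\big(a_n\log\mu_n(\{\varphi_n\})+I_n(\varphi_n)\big)\ge0,\label{eq:atl}\\
&\limsup_{n\to\infty}a_n\log\mu_n\big(B(\varphi_n,r_n)\setminus\Phi_n(s)\big)\le-s.\label{eq:atu}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:three}
If the laws of the $X^\e_x$ have no atoms, then any two of the following imply the third: the FWULDP; the ULP; pre-compactness of $\bigcup_{x\in A}\Phi_x(s)$ for all $A\in\sA$ and $s\ge0$.
\end{corollary}
Both statements are proven in Section \ref{S:ulp}. We turn to the DZULDP.

\begin{assumption}\label{as:cont}
Each $I_x$ is good, and $x\mapsto V_x(h)$ is continuous for each bounded Lipschitz $h$.
\end{assumption}

\begin{theorem}\label{thm:dz}
Let $\cE_0$ be a metric space and let $\sA$ consist of its nonempty compact subsets.
\begin{enumerate}[(a)]
\item Under Assumption \ref{as:cont}, the FWULDP, the ULP and the DZULDP are equivalent.
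\item Conversely, fix the rate functions and the speed. If some family satisfies the DZULDP, and every such family satisfies the FWULDP, then Assumption \ref{as:cont} holds.
\item If the law of $X^\e_x$ is weakly continuous in $x$ for each $\e$, then the FWULDP implies Assumption \ref{as:cont}, and therefore the ULP and the DZULDP.
\end{enumerate}
\end{theorem}
The proof is in Section \ref{S:dz}. Remark \ref{rem:haus} compares Assumption \ref{as:cont} with Hausdorff continuity.

\medskip
For the remaining results $a(\e)=\e$. Let $\beta=(\beta_k)_{k\ge1}$ be independent Brownian motions on a filtered probability space, and let $\cH=L^2([0,T]:\ell^2)$ with norm $|\cdot|$. Let $\cS^N=\{u\in\cH:|u|^2\le N\}$, and let $\cP^N_2$ be the set of progressively measurable controls that lie in $\cS^N$ almost surely. Put
\[\beta^{\e,u}=\sqrt\e\beta+\int_0^\cdot u(t)dt.\]
A \emph{skeleton} is a family of Borel maps $\Gamma_x:\cH\to\cE$. It \emph{generates} the functions
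\[I_x(\varphi)=\inf\{\tfrac12|u|^2:\Gamma_x(u)=\varphi\}.\]

\begin{definition}\label{def:crit}
Borel maps $\sG^\e_x:C([0,T]:\R^\infty)\to\cE$ satisfy the \emph{variational criterion} with skeleton $\Gamma$ if, for all $A\in\sA$ and $N,\delta>0$,
\[\lim_{\e\to0}\sup_{x\in A}\sup_{u\in\cP^N_2}\Pro\big(\rho(\sG^\e_x(\beta^{\e,u}),\Gamma_x(u))>\delta\big)=0.\]
They \emph{represent} $\{X^\e_x\}$ if $\sG^\e_x(\sqrt\e\beta)$ has the same law as $X^\e_x$ for all $\e$ and $x$.
\end{definition}
The criterion is \cite[Assumption 2.10]{sal}, where $\Gamma_x(u)$ is written as $\sG^0_x(\int_0^\cdot u)$. The two notations are interchangeable because $u\mapsto\int_0^\cdot u$ is a Borel isomorphism onto a Borel set. By \cite[Theorems 2.9 and 2.12]{sal}, the criterion implies that $\sG^\e_x(\sqrt\e\beta)$ satisfies the FWULDP with the rate functions generated by $\Gamma$. We refer to this as the \emph{sufficiency theorem}.

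\begin{definition}\label{def:reg}
A skeleton is \emph{regular} if for all $A\in\sA$ and $N,\delta>0$ there are $k\in\N$ and $r>0$ with the following property. For each $x\in A$ there is an orthogonal projection $P$ on $\cH$, of rank at most $k$, such that
\[u,v\in\cS^N\ \text{ and }\ |P(u-v)|\le r\quad\Longrightarrow\quad\rho(\Gamma_x(u),\Gamma_x(v))\le\delta.\]
\end{definition}
If $\Gamma$ is regular, then each $\Gamma_x$ is continuous on the weakly compact sets $\cS^N$ with their weak topology. Hence $\Phi_x(s)=\Gamma_x(\cS^{2s})$, and this set is compact.

\begin{theorem}\label{thm:skeleton}\leavevmode
\begin{enumerate}[(a)]
\item If the variational criterion holds, even for deterministic controls only, then the skeleton is regular. In particular each $\Gamma_x$ is weakly continuous on each $\cS^N$ and generates a good rate function.
\item Suppose that $\tilde\sG^\e_x$ satisfies the criterion. Then $\sG^\e_x$ satisfies it with the same skeleton if and only if, for all $A\in\sA$ and $\delta>0$,
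\begin{equation}\label{eq:expeq}
\lim_{\e\to0}\sup_{x\in A}\e\log\Pro\big(\rho(\sG^\e_x(\sqrt\e\beta),\tilde\sG^\e_x(\sqrt\e\beta))>\delta\big)=-\infty.
\end{equation}
\item Let $\Gamma$ be regular. Every family that satisfies the FWULDP with the rate functions generated by $\Gamma$ has a representation that satisfies the criterion with skeleton $\Gamma$.
\end{enumerate}
\end{theorem}
The proof is in Section \ref{S:skeleton}. For a single index $x$, part (a) says that hypothesis (i) of \cite[Theorem 3.2]{msz} implies hypothesis (ii) of that theorem. Our last result gives a condition that makes no reference to a skeleton.

\begin{assumption}\label{as:conn}
Each $I_x$ has exactly one zero $o_x$. For all $A\in\sA$ and $s_0,\delta>0$ there are $k\in\N$ and $\theta>0$ such that, for all $x\in A$ and $s\in[0,s_0]$, the set $\Phi_x(s)$ is a union of at most $k$ connected sets of diameter at most $\delta$, each of which meets $\Phi_x((s-\theta)^+)$.
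\end{assumption}

\begin{theorem}\label{thm:converse}
For any family $\{X^\e_x\}$ and any rate functions $I_x$, the following are equivalent.
\begin{enumerate}[(a)]
\item The family has a representation that satisfies the variational criterion with a skeleton generating the $I_x$.
\item The FWULDP holds with speed $\e$ and rate functions $I_x$, and Assumption \ref{as:conn} holds.
\end{enumerate}
\end{theorem}
The proof is in Section \ref{S:converse}.

\section{Counterexamples}\label{S:counter}
It is shown in \cite{sal} that the FWULDP does not imply the ULP. The reverse implication fails too. Consequently no class of individual bounded continuous test functions characterizes the FWULDP without a condition on the level sets.

\begin{theorem}\label{thm:counter}
Let $\cE$ be non-compact and let $\sA$ consist of all nonempty subsets of $\N$. There is a family with good rate functions that satisfies the ULP, the DZULDP and the LULDP, and violates both \eqref{eq:fwl} and \eqref{eq:fwu}.
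\end{theorem}
\begin{proof}
Since $\cE$ is complete, it contains an infinite $r$-separated set $\{z_1,z_2,\dots\}$ for some $r>0$. Let $a(\e)=\e$. Let $I_n$ be zero on $\{z_1,\dots,z_n\}$ and infinite elsewhere. Let $J$ be a random integer with $\Pro(J=k)=2^{-k}$ for $k\ge1$. For $n\le1/\e$ put $X^\e_n=z_{J\wedge n}$. For $n>1/\e$ let an independent fair coin decide whether $X^\e_n$ equals $z_J$ or $z_{n+1}$. In both cases
\begin{equation}\label{eq:geom}
\Pro(X^\e_n=z_k)\ge2^{-k-1}\qquad\text{for }k\le n.
\end{equation}
For $n>1/\e$ we have $\Pro(X^\e_n\in B(z_n,r))=2^{-n-1}$ and $\Pro(X^\e_n\notin\Phi_n(1)^r)\ge1/2$. So \eqref{eq:fwl} and \eqref{eq:fwu} fail on $A=\N$.

For bounded $h$, the numbers $V_n(h)=\min_{k\le n}h(z_k)$ decrease to a limit $v$. Given $\eta>0$, choose $k$ with $V_k(h)\le v+\eta$, and let $\e<1/k$. By \eqref{eq:geom}, $\Lambda^\e_n(h)\le V_n(h)+\eta+\e(k+1)\log2$ for all $n$. Also $\Lambda^\e_n(h)\ge V_n(h)$ if $n\le1/\e$, and $\Lambda^\e_n(h)\ge v\ge V_n(h)-\eta$ otherwise. This proves the ULP.

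The DZULDP bounds are trivial for a set $D$ that contains no $z_k$. Otherwise let $k$ be the least index with $z_k\in D$, and let $\e<1/k$. For $n<k$ we have $I_n(D)=\infty$ and $\Pro(X^\e_n\in D)=0$. For $n\ge k$ we have $I_n(D)=0$ and $\Pro(X^\e_n\in D)\ge2^{-k-1}$. The DZULDP follows, and it implies the LULDP.
\end{proof}

\begin{remark}\label{rem:haus}
Assumption \ref{as:cont} is strictly weaker than the hypothesis of \cite[Theorem 2.7]{sal}. Suppose that all level sets are compact and Hausdorff continuous, and let $x_n\to x$. A minimizer $\varphi$ of $h+I_x$ is a limit of points of $\Phi_{x_n}(I_x(\varphi))$, so $\limsup V_{x_n}(h)\le V_x(h)$. If $\varphi_n$ minimizes $h+I_{x_n}$ and $I_{x_n}(\varphi_n)\to s$ along a subsequence, then $\dist(\varphi_n,\Phi_x(s'))\to0$ along it for every $s'>s$. This gives $\liminf V_{x_n}(h)\ge V_x(h)$.

For strictness, take $\cE=\{0,1\}$, $\cE_0=[1,2]$, $I_x(0)=0$, $I_x(1)=x$ and $\Pro(X^\e_x=1)=e^{-x/\e}$. The FWULDP and Assumption \ref{as:cont} hold, but $\Phi_x(3/2)$ jumps at $x=3/2$. This family also has disconnected level sets, so by Theorem \ref{thm:converse} its FWULDP cannot be obtained from the variational criterion.
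\end{remark}

\begin{remark}
The change of representation in Theorem \ref{thm:skeleton}(c) cannot be avoided. Let $\Gamma(u)=\int_0^Tu_1(t)dt$ and $\sG^\e(w)=-w_1(T)$. Then $\sG^\e(\sqrt\e\beta)$ satisfies the FWULDP with the rate function generated by the regular skeleton $\Gamma$, but $\sG^\e$ does not satisfy the criterion with that skeleton.
\end{remark}

\section{The FWULDP and single test functions -- Proof of Theorem \ref{thm:single}}\label{S:single}
We use three ways of extracting subsequences. The first is Ramsey's theorem: given $r>0$, every sequence in $\cE$ has a subsequence whose mutual distances are either all less than $r$ or all at least $r$. The second is Rosenthal's lemma \cite{ros}, for which we recall Kupka's proof \cite{kup}.

\begin{lemma}\label{lem:ros}
Let $\nu_n$ be positive measures of uniformly bounded mass, let $B_m$ be disjoint measurable sets, and let $\theta>0$. There is an infinite $M\subset\N$ such that $\nu_n(\bigcup_{m\in M\setminus\{n\}}B_m)<\theta$ for all $n\in M$.
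\end{lemma}
\begin{proof}
Suppose not. Let $M$ be an infinite set with $\nu_n(\bigcup_{m\in M}B_m)\le c$ for all $n\in M$. Split $M$ into infinite sets $M_1,M_2,\dots$ and choose $n_p\in M_p$ with $\nu_{n_p}(\bigcup_{m\in M_p\setminus\{n_p\}}B_m)\ge\theta$. Then $\{n_1,n_2,\dots\}$ has the same property as $M$, with $c-\theta$ in place of $c$. Iterating from $M=\N$ produces a negative bound, which is impossible.
\end{proof}

\begin{lemma}\label{lem:free}
Let Assumption \ref{as:pack} hold. Let $x_n\in A\in\sA$ and $t\ge0$, and suppose that $\rho(\varphi_m,\varphi_n)\ge3r>0$ for $m\ne n$. Along a subsequence, $B(\varphi_m,r)\cap\Phi_n(t)=\emptyset$ whenever $m\ne n$.
\end{lemma}
\begin{proof}
Points in different balls $B(\varphi_m,r)$ are more than $r$ apart. So the sets $\{m:B(\varphi_m,r)\cap\Phi_n(t)\ne\emptyset\}$ have bounded cardinality. Apply Lemma \ref{lem:ros} to their counting measures, with $B_m=\{m\}$ and $\theta=1$.
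\end{proof}

\begin{lemma}
In Theorem \ref{thm:single}, (a) implies (b) and (b) implies (c).
\end{lemma}
\begin{proof}
Assume (a). The Lipschitz ULP follows from \cite[Theorem 2.9]{sal}. By \eqref{eq:fwl} there is $\e$ such that $\Pro(X^\e_x\in B(\varphi,\delta/2))\ge e^{-(s+1)/a(\e)}$ for all $x\in A$ and $\varphi\in\Phi_x(s)$. The balls of radius $\delta/2$ around $\delta$-separated points are disjoint. So Assumption \ref{as:pack} holds with $K=e^{(s+1)/a(\e)}$.

Assume (b), and let $A$ be a nonempty subset of a member of $\sA$. Let $F$ be closed and let $t\le\inf_{x\in A}I_x(F^\eta)$ be finite and nonnegative. The function $h=t\min\{1,\dist(\cdot,F)/\eta\}$ satisfies $V_x(h)\ge t$. Therefore
\[a(\e)\log\Pro(X^\e_x\in F)\le-\Lambda^\e_x(h)\le-t+o(1)\]
uniformly on $A$. Next let $G$ be open with $t=\sup_{x\in A}I_x(G_\eta)<\infty$. The function $h=(t+1)\min\{1,\dist(\cdot,G_\eta)/\eta\}$ equals $t+1$ outside $G$ and satisfies $V_x(h)\le t$. Therefore
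\[\Pro(X^\e_x\in G)\ge e^{-(t+o(1))/a(\e)}-e^{-(t+1)/a(\e)}\]
uniformly on $A$. Letting $\e\to0$ and then $\eta\to0$ gives the LULDP on $A$.
\end{proof}

For the rest of this section assume (c). Given $x_n\in A$ and $\e_n\to0$, the LULDP on the set $\{x_n:n\in\N\}$ has two consequences. If $r>0$, $F$ is closed and $S\subset\cE$, then
\begin{align}
F^r\cap\Phi_n(t)=\emptyset\text{ for all }n\quad&\Longrightarrow\quad\limsup a_n\log\mu_n(F)\le-t,\label{eq:U}\\
S\cap\Phi_n(t)\ne\emptyset\text{ for all }n\quad&\Longrightarrow\quad\liminf a_n\log\mu_n(S^r)\ge-t.\label{eq:L}
\end{align}
The second uses $S\subset(S^r)_\eta$ for $\eta<r$. The sets $F$ and $S$ may not depend on $n$, so the task is to build one set that detects a failure of the FWULDP along a whole subsequence.

\begin{lemma}\label{lem:up}
Condition (c) implies the upper bound \eqref{eq:fwu}.
\end{lemma}
\begin{proof}
Otherwise there are $\delta,\eta>0$, $x_n\in A$, $\e_n\to0$ and bounded $s_n$ with $a_n\log\mu_n(\cE\setminus\Phi_n(s_n)^\delta)+s_n>2\eta$. Then $s_n>2\eta$, and along a subsequence $s_n\in[t,t+\eta]$ for some $t>0$. The sets $F_n=\cE\setminus\Phi_n(t)^\delta$ satisfy
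\begin{equation}\label{eq:bad}
a_n\log\mu_n(F_n)>-t+\eta.
\end{equation}
Put $\nu_n=\mu_n(\,\cdot\mid F_n)$ and $r=\delta/6$. Cover $\Phi_n(t)$ by balls $B(\varphi^i_n,r)$, $1\le i\le K$, with centers in $\Phi_n(t)$ and with $K$ independent of $n$. Repetitions are allowed. For $i=1,\dots,K$ in turn, we thin the index set $M$ so that
\begin{equation}\label{eq:thin}
\nu_n\Big(\bigcup_{m\in M}B(\varphi^i_m,2r)\Big)\le\frac1{2K}\qquad\text{for all }n\in M.
\end{equation}
By Ramsey's theorem there are two cases. If all the distances $\rho(\varphi^i_m,\varphi^i_n)$ are less than $4r$, then the union lies in $B(\varphi^i_n,\delta)$, which misses $F_n$. If they are all at least $4r$, then the balls are disjoint and $\nu_n(B(\varphi^i_n,2r))=0$, so Lemma \ref{lem:ros} gives \eqref{eq:thin}. Later thinning preserves \eqref{eq:thin}.

Let $F$ be the complement of $\bigcup_{i\le K}\bigcup_{m\in M}B(\varphi^i_m,2r)$. For $n\in M$ we have $F^r\cap\Phi_n(t)=\emptyset$ and $\mu_n(F)\ge\mu_n(F_n)/2$. Now \eqref{eq:bad} contradicts \eqref{eq:U}.
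\end{proof}

\begin{lemma}
Condition (c) implies the lower bound \eqref{eq:fwl}.
\end{lemma}
\begin{proof}
Otherwise there are $\delta,\eta>0$, $x_n\in A$, $\e_n\to0$ and $\varphi_n$, with $I_n(\varphi_n)$ bounded, such that $a_n\log\mu_n(B(\varphi_n,\delta))+I_n(\varphi_n)<-2\eta$. Along a subsequence $I_n(\varphi_n)\in[t-\eta,t]$ for some $t$. Thus $\varphi_n\in\Phi_n(t)$ and
\begin{equation}\label{eq:bad2}
a_n\log\mu_n(B(\varphi_n,\delta))<-t-\eta.
\end{equation}
Put $r=\delta/6$, apply Ramsey's theorem at distance $3r$, and let $S$ be the set of terms of the subsequence. If the mutual distances are less than $3r$, then $S^r\subset B(\varphi_n,\delta)$, and \eqref{eq:bad2} contradicts \eqref{eq:L}. Otherwise thin the sequence, and $S$ with it, by Lemma \ref{lem:free} at level $t+\eta$. Then
\[S^{r/2}\subset B(\varphi_n,\delta)\cup\big(\cE\setminus\Phi_n(t+\eta)^{r/2}\big).\]
By \eqref{eq:bad2} and Lemma \ref{lem:up}, $\limsup a_n\log\mu_n(S^{r/2})\le-t-\eta$. This again contradicts \eqref{eq:L}.
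\end{proof}
The last three lemmas prove Theorem \ref{thm:single}.

\section{The FWULDP and the ULP -- Proof of Theorem \ref{thm:ulp}}\label{S:ulp}
In the next two lemmas the FWULDP is assumed, so Assumption \ref{as:pack} holds.

\begin{lemma}
The ULP implies \eqref{eq:atl} and \eqref{eq:atu}.
\end{lemma}
\begin{proof}
It is enough to show that every subsequence has a further subsequence along which the two bounds hold. Since $\cE$ is complete, we may assume that $\rho(\varphi_m,\varphi_n)\ge3r>0$ for $m\ne n$, and that $r_n<r/2$. Put $j=s+1$. By Lemma \ref{lem:free} we may also assume that $B(\varphi_m,r)\cap\Phi_n(j)=\emptyset$ for $m\ne n$.

Let $g_m:\cE\to[0,1]$ be any continuous functions with $g_m=0$ outside $B(\varphi_m,r/2)$. Put
\[h_n=j(1-g_n),\qquad h=j\Big(1-\sum_mg_m\Big).\]
The sum is locally finite, so $h$ is continuous, and $0\le h\le h_n\le j$. The functions $h$ and $h_n$ agree on $\Phi_n(j)^{r/2}$. Both $V_n(h)$ and $V_n(h_n)$ are at most $j$, so they are equal. By \eqref{eq:fwu},
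\[e^{-\Lambda_n(h_n)/a_n}\le e^{-\Lambda_n(h)/a_n}\le e^{-\Lambda_n(h_n)/a_n}+e^{-(j-o(1))/a_n}.\]
Since $\Lambda_n(h_n)\le j$, this gives $\Lambda_n(h)-\Lambda_n(h_n)\to0$. The ULP for the single function $h$ now yields
\begin{equation}\label{eq:bump}
\Lambda_n(h_n)-V_n(h_n)\to0.
\end{equation}

First choose $g_n$ with $g_n(\varphi_n)=1$ and with support so small that $\mu_n(\{g_n>0\}\setminus\{\varphi_n\})\le e^{-j/a_n}$. Then $V_n(h_n)\le I_n(\varphi_n)\le j-1$ and $e^{-\Lambda_n(h_n)/a_n}\le\mu_n(\{\varphi_n\})+2e^{-j/a_n}$. So \eqref{eq:bump} gives \eqref{eq:atl}.

Next let $O_n$ be the open set $B(\varphi_n,r_n)\setminus\Phi_n(s)$. Choose a closed $C_n\subset O_n$ with $\mu_n(C_n)\ge\mu_n(O_n)/2$, and choose $g_n$ equal to one on $C_n$ and to zero outside $O_n$. Then $V_n(h_n)\ge s$ and $a_n\log\mu_n(C_n)\le-\Lambda_n(h_n)$. So \eqref{eq:bump} gives \eqref{eq:atu}.
\end{proof}

\begin{lemma}
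Conditions \eqref{eq:atl} and \eqref{eq:atu} imply the ULP.
\end{lemma}
\begin{proof}
Suppose that the ULP fails for $h$. After adding a constant, $0\le h\le j$ for some $j$. There are $\eta>0$, $x_n\in A$ and $\e_n\to0$ such that $V_n(h)$ converges to some $v$ and one of the following cases holds for all $n$.

\emph{Case 1: $\Lambda_n(h)>V_n(h)+4\eta$.} Let $\varphi_n\in\Phi_n(j)$ minimize $h+I_n$. Suppose that $\varphi_n$ converges along a subsequence. Then there is $\delta>0$ such that $h\le h(\varphi_n)+\eta$ on $B(\varphi_n,\delta)$ for large $n$ in that subsequence, and \eqref{eq:fwl} gives $\Lambda_n(h)\le V_n(h)+\eta+o(1)$. If no subsequence converges, then \eqref{eq:atl} gives
\[\Lambda_n(h)\le h(\varphi_n)-a_n\log\mu_n(\{\varphi_n\})\le V_n(h)+o(1).\]
Either way we have a contradiction.

\emph{Case 2: $\Lambda_n(h)<V_n(h)-4\eta$.} We have
\[e^{-h/a_n}\le\sum_{1\le k\le j/\eta+1}e^{-(k-1)\eta/a_n}\mathbf 1_{\{h\le k\eta\}}.\]
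Hence there is $c=k\eta$ such that, with $F=\{h\le c\}$ and $t=v-c-2\eta$,
\[a_n\log\mu_n(F)\ge-t+\eta-o(1)\]
along a subsequence. In particular $t>0$. For large $n$ we have $h\ge V_n(h)-t\ge c+\eta$ on $\Phi_n(t)$, so $F$ misses $\Phi_n(t)$.

Fix $i\in\N$. By \eqref{eq:fwu}, $\mu_n(F\cap\Phi_n(t)^{1/i})\ge\mu_n(F)/2$ for large $n$. By Assumption \ref{as:pack}, $\Phi_n(t)^{1/i}$ is covered by balls of radius $2/i$ centered in $\Phi_n(t)$, and the number of balls is bounded in $n$. A diagonal choice gives a subsequence, radii $r_n\to0$ and points $\varphi_n\in\Phi_n(t)$ with
\[a_n\log\mu_n(F\cap B(\varphi_n,r_n))\ge-t+\eta/2.\]
At a cluster point of $(\varphi_n)$ we would have both $h\le c$ and $h\ge c+\eta$. So there is no cluster point, and the last display contradicts \eqref{eq:atu} at level $t$.
\end{proof}

These two lemmas prove Theorem \ref{thm:ulp}.

\begin{proof}[Proof of Corollary \ref{cor:three}]
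Pre-compactness implies Assumption \ref{as:pack} and makes the condition of Theorem \ref{thm:ulp} vacuous. So under pre-compactness the FWULDP, the ULP and the Lipschitz ULP are equivalent, with or without atoms. If there are no atoms, then \eqref{eq:atl} can never hold. The FWULDP and the ULP together then force every sequence in $\bigcup_{x\in A}\Phi_x(s)$ to have a convergent subsequence.
\end{proof}

\section{The FWULDP and the DZULDP -- Proof of Theorem \ref{thm:dz}}\label{S:dz}
\begin{lemma}\label{lem:gamma}
Let Assumption \ref{as:cont} hold and let $x_n\to x$. Every sequence $\varphi_n\in\Phi_{x_n}(s)$ has a subsequence that converges to a point of $\Phi_x(s)$. Moreover, for closed $F$ and open $G$,
\[\liminf I_{x_n}(F)\ge I_x(F),\qquad\limsup I_{x_n}(G)\le I_x(G).\]
\end{lemma}
\begin{proof}
For $\delta>0$ let $h=(s+\delta)(1-\dist(\cdot,\Phi_x(s+\delta))/\delta)^+$. Then $V_x(h)\ge s+\delta$, so $V_{x_n}(h)>s$ for large $n$. For such $n$ we have $h(\varphi_n)>0$, that is, $\dist(\varphi_n,\Phi_x(s+\delta))<\delta$. Since $\delta$ is arbitrary, $\Phi_x(s+1)$ is compact and $I_x$ is lower semicontinuous, the first claim follows. The bound for $F$ follows from it.

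If $I_x(G)<t<\infty$, choose $\varphi$ and $\delta$ with $I_x(\varphi)<t$ and $B(\varphi,\delta)\subset G$. Let $h=t\min\{1,\rho(\cdot,\varphi)/\delta\}$. Then $V_x(h)<t$, so $V_{x_n}(h)<t$ for large $n$. This implies $I_{x_n}(G)<t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dz}]
(a) By Lemma \ref{lem:gamma}, $\bigcup_{x\in A}\Phi_x(s)$ is pre-compact when $A$ is compact. As in the proof of Corollary \ref{cor:three}, the FWULDP, the ULP and the Lipschitz ULP are therefore equivalent. By compactness and the continuity of $V_x(h)$, the Lipschitz ULP says that $\Lambda_n(h)\to V_x(h)$ whenever $x_n\to x$, $\e_n\to0$ and $h$ is bounded and Lipschitz. For one good rate function, the Laplace limit for bounded Lipschitz functions is equivalent to the large deviations principle \cite[Theorem 1.2.1 and Corollary 1.2.5]{de}. So the three principles are equivalent to the statement that
\begin{equation}\label{eq:seq}
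\liminf a_n\log\mu_n(G)\ge-I_x(G),\qquad\limsup a_n\log\mu_n(F)\le-I_x(F)
\end{equation}
for all $x_n\to x$, $\e_n\to0$, open $G$ and closed $F$.

If a DZULDP bound fails on a compact set $A$, then it fails along sequences $\e_n\to0$ and $x_n\to x\in A$, which violates \eqref{eq:seq}. Conversely, apply the DZULDP to the compact set $\{x\}\cup\{x_n:n\ge m\}$ and let $m\to\infty$. By Lemma \ref{lem:gamma} the right-hand sides converge to those of \eqref{eq:seq}.

(b) Let $X$ satisfy the DZULDP. It then satisfies the FWULDP, so each $I_x$ is good by Theorem \ref{thm:single}. It suffices to check continuity along sequences $x_n\to x$ of distinct points different from $x$. Put $Y^\e_{x_n}=X^\e_x$ when $n>1/\e$, and $Y^\e_y=X^\e_y$ in all other cases.

Let $A$ be compact. If $A$ contains only finitely many $x_n$, then $Y^\e=X^\e$ on $A$ for small $\e$. Otherwise $x\in A$, and each $Y^\e_y$ with $y\in A$ equals some $X^\e_z$ with $z\in A$. In both cases $Y$ inherits the DZULDP on $A$. By hypothesis $Y$ satisfies the FWULDP, and hence the Lipschitz ULP on $\{x\}\cup\{x_n:n\in\N\}$. Since $Y^\e_{x_n}=Y^\e_x$ for $n>1/\e$, we obtain $\sup_{n>1/\e}|V_{x_n}(h)-V_x(h)|\to0$ as $\e\to0$.

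(c) Each $I_x$ is good by Theorem \ref{thm:single}. On every compact set, $x\mapsto V_x(h)$ is a uniform limit of the continuous functions $x\mapsto\Lambda^\e_x(h)$.
\end{proof}

\section{The variational criterion -- Proof of Theorem \ref{thm:skeleton}}\label{S:skeleton}
For $v\in\cH$ let $W(v)=\sum_k\int_0^Tv_k\,d\beta_k$ be the Wiener integral.

\begin{proof}[Proof of Theorem \ref{thm:skeleton}(a)]
Fix $A$, $N$ and $\delta$. Choose one $\e$ such that
\begin{equation}\label{eq:quarter}
\Pro\big(\rho(\sG^\e_x(\beta^{\e,u}),\Gamma_x(u))>\delta\big)\le\tfrac14\qquad\text{for all }x\in A,\ u\in\cS^N.
\end{equation}
Fix $x\in A$, and write $X^u=\sG^\e_x(\beta^{\e,u})$ and $L=e^{N/\e}$. By the Cameron--Martin formula, for bounded Borel $g$,
\[\E g(X^u)=\E[g(X^0)D_u],\qquad D_u=\exp\big(\e^{-1/2}W(u)-|u|^2/(2\e)\big).\]
Since $\E[D_uD_v]=e^{\langle u,v\rangle/\e}$, for $u,v\in\cS^N$ we have
\begin{equation}\label{eq:D}
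\|D_u\|_2^2\le L,\qquad\|D_u-D_v\|_2^2\le2L\sqrt N\,|u-v|/\e.
\end{equation}

By \eqref{eq:quarter} and the Cauchy--Schwarz inequality, $\Pro(\rho(X^0,\Gamma_x(u))\le\delta)\ge1/(2L)$ for all $u\in\cS^N$. So a maximal $3\delta$-separated subset $\{\varphi_1,\dots,\varphi_m\}$ of $\Gamma_x(\cS^N)$ has $m\le2L$. Put
\[Y_i=\mathbf 1_{\{\rho(X^0,\varphi_i)\le4\delta\}},\qquad f_i(u)=\E[Y_iD_u]=\Pro(\rho(X^u,\varphi_i)\le4\delta).\]

We claim that there is an orthogonal projection $P$ of rank at most $128L^2$ such that
\begin{equation}\label{eq:regul}
|f_i(u)-f_i(Pu)|\le\tfrac18\qquad\text{for all }i\le m,\ u\in\cS^N.
\end{equation}
For a projection $P$ of finite rank, let $\E_P$ be conditional expectation given $\{W(v):v\in P\cH\}$, and let $e(P)=\sum_i\|\E_PY_i\|_2^2\in[0,2L]$. Since $\E_PD_u=D_{Pu}$, we have $f_i(Pu)=\E[(\E_PY_i)D_u]$. Suppose that \eqref{eq:regul} fails for some $i$ and $u$, and let $P'$ be the projection onto the span of $P\cH$ and $u$. Then
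\[\tfrac18<\big|\E[(\E_{P'}Y_i-\E_PY_i)D_u]\big|\le\sqrt L\,\|\E_{P'}Y_i-\E_PY_i\|_2.\]
By orthogonality, $e(P')>e(P)+1/(64L)$. Starting from $P=0$, this step can be taken at most $128L^2$ times, which proves the claim.

Put $r=\e/(128L\sqrt N)$, and let $u,v\in\cS^N$ satisfy $|P(u-v)|\le r$. By \eqref{eq:D}, $|f_i(Pu)-f_i(Pv)|\le1/8$, so $|f_i(u)-f_i(v)|\le3/8$. Choose $i$ with $\rho(\Gamma_x(u),\varphi_i)<3\delta$. By \eqref{eq:quarter}, $f_i(u)\ge3/4$, and hence $f_i(v)>1/4$. By \eqref{eq:quarter} again, with positive probability $X^v$ is within $4\delta$ of $\varphi_i$ and within $\delta$ of $\Gamma_x(v)$. Thus $\rho(\Gamma_x(u),\Gamma_x(v))\le8\delta$. Neither $r$ nor the bound on the rank depends on $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skeleton}(b)]
If both families satisfy the criterion, then the real-valued maps $\rho(\sG^\e_x,\tilde\sG^\e_x)$ satisfy it with the constant skeleton $0$. All level sets generated by that skeleton equal $\{0\}$. The sufficiency theorem and \eqref{eq:fwu} give \eqref{eq:expeq}.

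Conversely, for $u\in\cP^N_2$ let $Z=\exp(-\e^{-1/2}\sum_k\int_0^Tu_k\,d\beta_k-|u|^2/(2\e))$. By Girsanov's theorem, $\beta^{\e,u}$ has under $Z\,d\Pro$ the law that $\sqrt\e\beta$ has under $\Pro$. Also $\E Z^{-1}\le e^{N/\e}$. The Cauchy--Schwarz inequality gives
\[\Pro(\beta^{\e,u}\in D)\le e^{N/(2\e)}\,\Pro(\sqrt\e\beta\in D)^{1/2}\]
for every Borel set $D$. Take $D=\{\rho(\sG^\e_x,\tilde\sG^\e_x)>\delta\}$. By \eqref{eq:expeq} the right-hand side tends to zero uniformly on $A$, so $\sG^\e_x$ satisfies the criterion.
\end{proof}

Part (c) needs two lemmas.

\begin{lemma}\label{lem:nec}
The rate functions generated by a regular skeleton satisfy Assumption \ref{as:conn}.
\end{lemma}
\begin{proof}
Since $\Phi_x(s)=\Gamma_x(\cS^{2s})$, the only zero is $\Gamma_x(0)$. Take $k$, $r$ and $P$ from Definition \ref{def:reg} with $N=2s_0$. For $s\le s_0$, choose an $r/4$-net $\{c_i\}$ in the closed ball of radius $(\sqrt{2s}-r/4)^+$ about the origin of $P\cH$. Its size can be bounded in terms of $k$, $r$ and $s_0$. The convex sets $\{u\in\cS^{2s}:|Pu-c_i|\le r/2\}$ cover $\cS^{2s}$. Their images under $\Gamma_x$ are connected and have diameter at most $\delta$. The $i$th image contains $\Gamma_x(c_i)$, and $|c_i|^2/2\le(s-r^2/32)^+$.
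\end{proof}

\begin{lemma}\label{lem:couple}
Let $X^\e_x$ and $Z^\e_x$ satisfy the FWULDP on $A$, with speed $\e$ and the same rate functions, and let Assumption \ref{as:conn} hold. There are couplings $\pi^\e_x$ of the laws of $Z^\e_x$ and $X^\e_x$ such that, for every $\delta>0$,
\[\lim_{\e\to0}\sup_{x\in A}\e\log\pi^\e_x(\rho>\delta)=-\infty.\]
\end{lemma}
\begin{proof}
Fix $\delta,M>0$, and take $\theta\le1$ from Assumption \ref{as:conn} with $s_0=M+2$. Write $\mu$ and $\nu$ for the two laws, in either order. For all small $\e$ and all $x\in A$, $\psi\in\Phi_x(s_0)$ and $s\in[0,s_0]$,
\begin{equation}\label{eq:two}
\nu(B(\psi,\delta))\ge e^{-(I_x(\psi)+\theta/4)/\e},\qquad\mu(\cE\setminus\Phi_x(s)^\delta)\le e^{-(s-\theta/4)/\e}.
\end{equation}
We claim that then, for every closed $F$,
\begin{equation}\label{eq:strassen}
\mu(F)\le\nu(F^{4\delta})+e^{-M/\e}.
\end{equation}

Suppose first that $\dist(o_x,F)\ge2\delta$, and put $t=I_x(F^\delta)$. For $s<t$ the set $F$ misses $\Phi_x(s)^\delta$. If $t>M+1$, then \eqref{eq:two} with $s=M+1$ gives \eqref{eq:strassen}. Otherwise choose $\varphi\in F^\delta$ with $I_x(\varphi)\le t+\theta/4$. Assumption \ref{as:conn} at level $I_x(\varphi)$ provides $\psi$ with $\rho(\psi,\varphi)\le\delta$ and $I_x(\psi)\le(I_x(\varphi)-\theta)^+$. Since $\psi\in F^{2\delta}$, it is not $o_x$. Hence $0<I_x(\psi)\le t-3\theta/4$. Now \eqref{eq:two} with $s=t-\theta/4$ gives
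\[\mu(F)\le e^{-(t-\theta/2)/\e}\le\nu(B(\psi,\delta))\le\nu(F^{4\delta}).\]

If $\dist(o_x,F)<2\delta$, then the closed set $F'=\cE\setminus F^{4\delta}$ is at distance at least $2\delta$ from $o_x$, and $(F')^{4\delta}$ misses $F$. The first case, with the laws exchanged, gives $\nu(F')\le1-\mu(F)+e^{-M/\e}$. This is \eqref{eq:strassen}.

By Strassen's theorem \cite[Theorem 11.6.2]{dud}, the validity of \eqref{eq:strassen} for all closed $F$ yields a coupling under which $\{\rho>4\delta\}$ has probability at most $e^{-M/\e}$. Finally take $\delta=1/j$ and $M=j$, where $j=j(\e)\to\infty$ slowly enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skeleton}(c)]
For $v\in\cH$ choose step functions $v^j$, with finitely many nonzero coordinates, such that $|v^j-v|\le2^{-j}$. Let $\ell_v(w)$ be the limit of the elementary integrals $\int v^j\,dw$ if it exists, and zero otherwise. Then $\ell_v$ is Borel, and for each $u\in\cP^N_2$ we have $\ell_v(\beta^{\e,u})=\sqrt\e W(v)+\langle v,u\rangle$ almost surely.

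\emph{Step 1: a finite dimensional model.} Fix $A\in\sA$. Let $k_j$, $r_j\le1$ and $P_{x,j}$ be given by Definition \ref{def:reg} with $N=(j+1)^2$ and $\delta=1/j$. Let $j=j(\e)\to\infty$ so slowly that $\e k_j/r_j^2\to0$. Let $(e_i)$ be an orthonormal basis of the range of $P=P_{x,j}$, and put
\[\tilde\sG^\e_x(w)=\Gamma_x\Big(\sum_i\ell_{e_i}(w)e_i\Big),\qquad\xi=\sum_iW(e_i)e_i.\]
Then $\tilde\sG^\e_x(\beta^{\e,u})=\Gamma_x(Pu+\sqrt\e\xi)$. If $|u|\le j$ and $\sqrt\e|\xi|\le r_j$, this point is within $1/j$ of $\Gamma_x(u)$. Since $\Pro(\sqrt\e|\xi|>r_j)\le\e k_j/r_j^2$, the maps $\tilde\sG^\e_x$ satisfy the criterion on $A$. By the sufficiency theorem, $Z^\e_x=\Gamma_x(\sqrt\e\xi)$ satisfies the FWULDP on $A$.

\emph{Step 2: correcting the law.} Take the couplings $\pi^\e_x$ given by Lemmas \ref{lem:nec} and \ref{lem:couple}. Let $e$ be a unit vector orthogonal to $P\cH$. Then $W(e)$ is a standard normal variable independent of $Z^\e_x$. By the transfer theorem \cite[Theorem 6.10]{kal}, there is a Borel map $f:\cE\times\R\to\cE$ such that $(Z^\e_x,f(Z^\e_x,W(e)))$ has law $\pi^\e_x$. Define
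\[\sG^\e_x(w)=f\big(\tilde\sG^\e_x(w),\e^{-1/2}\ell_e(w)\big).\]
These maps represent $X^\e_x$ for $x\in A$ and satisfy \eqref{eq:expeq}. By part (b) they satisfy the criterion on $A$.

\emph{Step 3: one choice for all $A$.} Put
\[\Delta^\e_x(\sG)=\sum_{N\ge1}2^{-N}\sup_{u\in\cP^N_2}\E\big[1\wedge\rho(\sG(\beta^{\e,u}),\Gamma_x(u))\big].\]
The criterion on $A$ is equivalent to $\sup_{x\in A}\Delta^\e_x(\sG^\e_x)\to0$. For each $(\e,x)$, consider the Borel maps $\sG$ for which $\sG(\sqrt\e\beta)$ has the law of $X^\e_x$, and choose one that minimizes $\Delta^\e_x$ to within $\e$. By Step 2 this choice satisfies the criterion on every $A\in\sA$.
\end{proof}

\section{Construction of a skeleton -- Proof of Theorem \ref{thm:converse}}\label{S:converse}
Statement (a) implies (b) by Theorem \ref{thm:skeleton}(a), Lemma \ref{lem:nec} and the sufficiency theorem. For the converse, by Theorem \ref{thm:skeleton}(c) it is enough to construct a regular skeleton that generates the $I_x$. Assumption \ref{as:conn} is in force throughout this section.

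Fix $x$ and omit it from the notation. Every $\Phi(s)$ is connected, by induction in steps of size $\theta$ starting from $\Phi(0)=\{o\}$. For $j\ge1$, let $k_j$ be the least integer $k\ge j$ with the following property: for every $s\in[0,j]$, the set $\Phi(s)$ is a union of at most $k$ closed connected sets of diameter at most $2^{-j}$, each of which meets $\Phi((s-2/k)^+)$. Fix such covers, call their members the \emph{$j$-cells} of $\Phi(s)$, and put $\kappa_j=1/k_j$.

By Assumption \ref{as:conn}, each $k_j$ exists and is bounded as $x$ ranges over any $A\in\sA$. All moduli of continuity below depend on $x$ only through these numbers.

\begin{lemma}\label{lem:path}
Let $s\le j$, let $C\subset\Phi(s)$ be connected, and let $\varphi,\psi\in C$. There is a path $\gamma:[0,1]\to\Phi(s)$ from $\varphi$ to $\psi$ that stays within $2^{1-j}$ of $C$ and satisfies, for every $i\ge j$,
\[|t-t'|\le(k_jk_{j+1}\cdots k_i)^{-1}\quad\Longrightarrow\quad\rho(\gamma(t),\gamma(t'))\le6\cdot2^{-i}.\]
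\end{lemma}
\begin{proof}
The nonempty intersections of $C$ with the $j$-cells of $\Phi(s)$ form a finite, relatively closed cover of a connected set. Their intersection graph is therefore connected. So there are points $\varphi=y_0,y_1,\dots,y_{k_j}=\psi$ of $C$, possibly repeated, such that any two consecutive points lie in a common $j$-cell. Set $\gamma(m/k_j)=y_m$, and attach that cell to the corresponding interval. Repeat the construction on each interval, with its cell in place of $C$ and with the $(j+1)$-cells of $\Phi(s)$. Continue in this way.

An interval attached to an $i$-cell has length $(k_j\cdots k_i)^{-1}$. All values ever assigned in it lie within $\sum_{l>i}2^{-l}=2^{-i}$ of that cell, so they form a set of diameter at most $3\cdot2^{-i}$. This proves both estimates on a dense subset of $[0,1]$. Since $\Phi(s)$ is complete, $\gamma$ extends continuously.
\end{proof}

\begin{lemma}\label{lem:build}
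There is a regular skeleton that generates the $I_x$.
\end{lemma}
\begin{proof}
We arrange the cells in a tree, embed the tree in $\cH$, and define $\Gamma$ by successive modifications near the nodes.

\emph{Step 1: the tree.} For $j\ge1$, generation $j$ has one ordinary node $\alpha$ for each level $s_\alpha\in\{0,\kappa_j,2\kappa_j,\dots,j\}$ and each $j$-cell of $\Phi(s_\alpha)$. Choose a point $\psi_\alpha$ in that cell and put $\tau_\alpha=s_\alpha+\kappa_j$. There are at most $n_j=k_j(jk_j+1)$ such nodes. Each generation $j\ge0$ also has one central node, for which $\psi_\alpha=o$ and $s_\alpha=\tau_\alpha=0$. For $j\ge1$ the parent of the central node is the central node of generation $j-1$, and its path $\gamma_\alpha$ is constantly $o$.

For an ordinary node $\alpha$ of generation $j$, with $s=s_\alpha$, we choose a parent $\alpha^-$ in generation $j-1$ and a connected set $C\subset\Phi(s)$ that contains $\psi_{\alpha^-}$ and $\psi_\alpha$. If $j=1$ or $s>j-1$, take the central parent and $C=\Phi(s)$. Otherwise let $C_1$ be a $(j-1)$-cell of $\Phi(s)$ that contains $\psi_\alpha$, and distinguish two cases.
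\begin{itemize}
\item If $s<2\kappa_{j-1}$, then $o\in C_1$. Take the central parent and $C=C_1$.
\item If $s\ge2\kappa_{j-1}$, let $s'$ be the multiple of $\kappa_{j-1}$ in $[s-2\kappa_{j-1},s-\kappa_{j-1})$. Then $C_1$ meets some $(j-1)$-cell $C_2$ of $\Phi(s')$. Let $\alpha^-$ be the node of $(s',C_2)$, and take $C=C_1\cup C_2$.
\end{itemize}
In every case $\tau_\alpha-\tau_{\alpha^-}\ge\kappa_j$. Let $\gamma_\alpha$ be the path in $\Phi(s_\alpha)$ from $\psi_{\alpha^-}$ to $\psi_\alpha$ given by Lemma \ref{lem:path}. In the two listed cases $C$ has diameter at most $4\cdot2^{-j}$, so
\begin{equation}\label{eq:short}
\sup_t\rho(\gamma_\alpha(t),\psi_{\alpha^-})\le6\cdot2^{-j}\qquad\text{if }j\ge2\text{ and }s_\alpha\le j-1.
\end{equation}

\emph{Step 2: the embedding.} Let $\cH_1,\cH_2,\dots$ be mutually orthogonal planes in $\cH$. Let $P_j$ be the projection onto $\cH_1\oplus\dots\oplus\cH_j$, with $P_0=0$. Assign to the ordinary nodes of generation $j$ distinct unit vectors $e_\alpha\in\cH_j$ whose mutual angles are multiples of $2\pi/n_j$. Put $p_\alpha=0$ for central nodes, and
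\[p_\alpha=p_{\alpha^-}+\sqrt{2(\tau_\alpha-\tau_{\alpha^-})}\,e_\alpha\]
for ordinary nodes. Then $|p_\alpha|^2/2=\tau_\alpha$ and $P_{j-1}p_\alpha=p_{\alpha^-}$. For an ordinary node the $\cH_j$-component of $p_\alpha$ has length at least $\kappa_j$. So the points $p_\alpha$ of generation $j$ are $\kappa_j/n_j$-separated.

Put $r_0=1$ and $r_j=r_{j-1}\kappa_j/(4n_j)$. For $\alpha$ in generation $j$ define
\[U_\alpha=\{u:|P_ju-p_\alpha|\le r_j\},\qquad U'_\alpha=\{u:|P_ju-p_\alpha|\le r_j/2\}.\]
The sets $U_\alpha$ of one generation are disjoint, and $U_\alpha\subset U'_{\alpha^-}$. Since $|p_\alpha|\le\sqrt{2(j+1)}\le4n_j$, we have $r_j|p_\alpha|\le\kappa_j$. Therefore
\begin{equation}\label{eq:energy}
\tfrac12|u|^2\ge\tau_\alpha-r_j|p_\alpha|\ge s_\alpha\qquad\text{for }u\in U_\alpha.
\end{equation}

\emph{Step 3: the approximations.} Let $\Gamma^0\equiv o$. For $\alpha$ in generation $j\ge1$ and $u\in U_\alpha$, put
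\[\Gamma^j(u)=\gamma_\alpha\big(\min\{1,\,2-2|P_ju-p_\alpha|/r_j\}\big).\]
Outside these sets put $\Gamma^j=\Gamma^{j-1}$. Then $\Gamma^j(u)$ depends only on $P_ju$, and $\Gamma^j=\psi_\alpha$ on $U'_\alpha$. Since $U_\alpha\subset U'_{\alpha^-}$, the map $\Gamma^{j-1}$ equals $\psi_{\alpha^-}=\gamma_\alpha(0)$ throughout $U_\alpha$. Hence $\Gamma^j=\Gamma^{j-1}$ on the boundary of $U_\alpha$.

Let $\omega_j$ be the modulus of continuity of $\Gamma^j$, and let $\sigma_j$ be a common modulus for the paths of generation $j$. Cut a segment where it leaves the set $U_\alpha$ containing its first endpoint, if there is one, and where it enters the set containing its last endpoint. This gives
\[\omega_j(t)\le\omega_{j-1}(t)+2\sigma_j(2t/r_j).\]
By Lemma \ref{lem:path} and induction on $j$, we have $\omega_j(t)\to0$ as $t\to0$, uniformly over $x\in A$. By \eqref{eq:energy} and induction, $I(\Gamma^j(u))\le|u|^2/2$ for all $u$.

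\emph{Step 4: the limit.} Let $j\ge N+2$. By \eqref{eq:energy}, a set $U_\alpha$ of generation $j$ can meet $\cS^N$ only if $s_\alpha\le j-1$. So \eqref{eq:short} gives $\rho(\Gamma^j,\Gamma^{j-1})\le6\cdot2^{-j}$ on $\cS^N$. Hence $\Gamma^j$ converges to a map $\Gamma$, and
\begin{equation}\label{eq:limit}
\sup_{u\in\cS^N}\rho(\Gamma(u),\Gamma^j(u))\le6\cdot2^{-j}\qquad\text{for }j\ge N+2.
\end{equation}
Together with Step 3, this shows that the skeleton is regular, with $P=P_j$ for a large $j$. By lower semicontinuity, $I(\Gamma(u))\le|u|^2/2$ for all $u$.

It remains to show that equality is attained over every $\varphi$ with $I(\varphi)<\infty$. For large $j$, choose an ordinary node $\alpha_j$ of generation $j$ whose level lies in $[I(\varphi),I(\varphi)+\kappa_j)$ and whose cell contains $\varphi$. Then $\Gamma^j(p_{\alpha_j})=\psi_{\alpha_j}\to\varphi$ and $|p_{\alpha_j}|^2/2\to I(\varphi)$. By \eqref{eq:limit}, $\Gamma(p_{\alpha_j})\to\varphi$. Let $u$ be a weak subsequential limit of the $p_{\alpha_j}$. Weak continuity gives $\Gamma(u)=\varphi$, and $|u|^2/2\le I(\varphi)$. Thus $\Gamma$ generates $I$.
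\end{proof}

Lemma \ref{lem:build} and Theorem \ref{thm:skeleton}(c) complete the proof of Theorem \ref{thm:converse}.

\end{document}
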